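\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hb}{\overline{H}}

\title{A Short Construction of Aubry--Mather Measures\\ for Non Convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Cagnetti, Gomes and Tran on Mather measures and dissipation measures for non convex Hamiltonians. The values of the Hamiltonian are truncated, so that one fixed point argument solves the regularized cell problem. The dissipation is then obtained from a sign condition on test functions that are convex in the momentum. The proof needs only that $|H|\to\infty$ as $|p|\to\infty$. This follows from the original hypothesis, and also covers all coercive Hamiltonians, a case left open in the original paper.
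\end{abstract}

\section{Introduction}

A smooth Hamiltonian $H:\T^n\times\R^n\to\R$, where $\T^n=\R^n/\mathbb{Z}^n$, generates the dynamics
\[
\dot{\mathbf x}=-D_pH(\mathbf x,\mathbf p),\qquad \dot{\mathbf p}=D_xH(\mathbf x,\mathbf p).
\]
Along a trajectory, a function $\phi(x,p)$ changes at the rate
\[
\{\phi,H\}:=D_p\phi\cdot D_xH-D_x\phi\cdot D_pH,
\]
and a compactly supported measure $\mu$ is invariant when $\int\{\phi,H\}\,d\mu=0$ for all smooth $\phi$. Aubry--Mather theory relates such measures to the \emph{cell problem}
\begin{equation}\label{cell}
H(x,P+Du)=\Hb(P)\quad\text{in }\T^n,
\end{equation}
where $P\in\R^n$ is given. If $H$ is \emph{coercive}, that is, $H\to+\infty$ uniformly in $x$ as $|p|\to\infty$, then \eqref{cell} has a viscosity solution for exactly one constant $\Hb(P)$, see \cite{LPV}.

\subsection{The convex case}

For $H$ strictly convex and superlinear in $p$, Mather \cite{Mat} and Ma\~n\'e \cite{Man} found invariant measures by minimizing the Lagrangian action; see \cite{EG} for a PDE account. In the variables $(x,p)$ the minimizers are characterized by three conditions \cite[Section 1.1]{CGT}:
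\begin{itemize}
\item[(a)] $H=\Hb(P)$ holds $\mu$-almost everywhere;
\item[(b)] $\int (p-P)\cdot D_pH\,d\mu=0$;
\item[(c)] $\int D_pH\cdot D\psi(x)\,d\mu=0$ for all $\psi\in C^1(\T^n)$.
\end{itemize}

\subsection{The non convex case}

No Lagrangian appears in these conditions, and Cagnetti, Gomes and Tran adopted them as a definition.

\begin{defn}[See \cite{CGT}]
A \emph{Mather measure} associated with $P$ is a probability measure on $\T^n\times\R^n$ satisfying (a)--(c).
\end{defn}

Their main result, \cite[Theorem 5.1]{CGT}, produces a Mather measure as a limit of measures $\mu^\e$ attached to an elliptic regularization of \eqref{cell}. It also expresses the failure of invariance through a nonnegative matrix of measures, the \emph{dissipation measure}. Besides smoothness and periodicity, they assume
\begin{equation}\label{H3}
\lim_{|p|\to\infty}\Big(\tfrac12H^2+p\cdot D_xH\Big)=+\infty\quad\text{uniformly in }x, \tag{H3}
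\end{equation}
and they leave open whether coercivity would suffice \cite[Section 1.2]{CGT}. Our standing assumption is
\begin{equation}\label{proper}
\lim_{|p|\to\infty}|H(x,p)|=+\infty\quad\text{uniformly in }x.
\end{equation}
It contains both cases.

\begin{lem}\label{implies}
Condition \eqref{H3} implies \eqref{proper}.
\end{lem}

\begin{proof}
Given $N>0$, let $g(s)=\max\{N-s^2/2,0\}$ and let $\Gamma$ be a primitive of $g$. For $|p|$ large, \eqref{H3} gives $p\cdot D_xH\ge N-H^2/2$ for all $x$. By periodicity,
\[
0=\int_{\T^n}p\cdot D_x[\Gamma(H)]\,dx=\int_{\T^n}g(H)\,p\cdot D_xH\,dx\ge\int_{\T^n}g(H)^2\,dx .
\]
Hence $H(x,p)^2\ge 2N$ for all $x$.
\end{proof}

The proof in \cite{CGT} has four stages. The regularized cell problem is solved as a limit of discounted problems, whose solvability is taken from nonlinear elliptic theory. The measures $\mu^\e$ are built from a stochastic differential equation or, in a variant sketched there, from a principal eigenfunction. The adjoint method of Evans \cite{Ev} and Tran \cite{Tr} gives a weighted $L^2$ bound on the Hessians of the solutions. Finally, this bound is used to remove mixed terms and to extract the dissipation as a weak limit. Guerra-Velasco \cite{GV} follows the same scheme for time periodic Hamiltonians. Related constructions use a discounted adjoint equation \cite{GMT}, or a representation formula and large time averages \cite{Tr2}.

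Two observations shorten the argument.

First, by \eqref{proper}, truncating the \emph{values} of $H$ gives a bounded Hamiltonian whose gradient has compact support. For this Hamiltonian the regularized problem is a Poisson equation with bounded right-hand side, and Schauder's fixed point theorem applies at once. For small viscosity the solution never meets the truncation (Section~\ref{sec:reg}).

Second, the existence of a dissipation measure amounts to the inequality
\begin{equation}\label{sign}
\int\{\phi,H\}\,d\mu\le0\qquad\text{whenever }D^2_{pp}\phi>0 .
\end{equation}
For such $\phi$ the Hessian of the solution enters only through a quadratic polynomial that is bounded below, so it can be discarded pointwise (Section~\ref{sec:main}). A lemma on positive functionals turns \eqref{sign} into a matrix of measures. The same lemma constructs $\mu^\e$, without stochastic calculus or spectral theory (Section~\ref{sec:meas}).

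Several ingredients are borrowed. The use of elliptic regularization for Mather measures is due to Gomes \cite{G}. Identity \eqref{chain} is the pointwise form of the It\^o computation in \cite{CGT}. Bernstein's inequality \eqref{bern} is also used there, and our derivation of (a)--(c) is a condensed version of theirs. Inequality \eqref{sign} is an analog of Lax's entropy inequality \cite{Lax}. Lemma~\ref{pos} is a form of the classical extension theorem of M.~Riesz. Duality has been used to produce Mather measures for convex Hamiltonians in \cite{G,IMT}, and a related duality between Hessians and matrix valued measures is studied in \cite{BB}.

Apart from the theorems of Hahn--Banach, Riesz and Arzel\`a--Ascoli, we use four standard facts; see \cite{GT} for (i)--(iii) and \cite{CEL} for (iv).
\begin{itemize}
\item[(i)] A continuous map of a Banach space into itself with relatively compact range has a fixed point.
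\item[(ii)] On functions of zero mean on $\T^n$, the operator $\Delta^{-1}$ is bounded from $C^0$ to $C^{1,\alpha}$ and from $C^{k,\alpha}$ to $C^{k+2,\alpha}$, for $k\ge0$ and $0<\alpha<1$.
\item[(iii)] If $w\in C^2(\T^n)$ solves $\Delta w=b\cdot Dw$ with $b$ bounded, then $w$ is constant.
\item[(iv)] If classical solutions of $-\nu_j\Delta u_j+H(x,P+Du_j)=c_j$ converge uniformly to $u$, with $\nu_j\to0^+$ and $c_j\to c$, then $H(x,P+Du)=c$ in the viscosity sense.
\end{itemize}

\section{The regularized cell problem}\label{sec:reg}

Fix $P\in\R^n$. For $\e>0$ we write $\nu=\e^2/2$ and look for a function $u$ and a constant $c$ with
\begin{equation}\label{visc}
-\nu\Delta u+H(x,P+Du)=c\quad\text{in }\T^n .
\end{equation}
To a solution we attach its graph map and a linear operator:
\begin{equation}\label{zA}
z(x):=(x,P+Du(x)),\qquad A\psi:=\nu\Delta\psi-D_pH(z)\cdot D\psi .
\end{equation}
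Note that $A\psi\le0$ at any maximum point of $\psi\in C^2(\T^n)$.

\begin{thm}\label{reg}
There is a compact set $K\subset\T^n\times\R^n$ such that, for all small $\e$, equation \eqref{visc} has exactly one classical solution $(u^\e,c^\e)$ with $u^\e$ of zero mean. The function $u^\e$ is smooth, and its graph map takes values in $K$. As $\e\to0$, $c^\e$ tends to the unique constant $\Hb(P)$ for which \eqref{cell} has a viscosity solution.
\end{thm}

We begin with the computation on which all the estimates rest. It uses no growth condition on $H$.

\begin{lem}\label{comp}
Let $(u,c)$ be a smooth solution of \eqref{visc}. For $\phi\in C^2(\T^n\times\R^n)$,
\begin{equation}\label{chain}
A(\phi\circ z)=\{\phi,H\}+\nu\sum_{i=1}^n D^2\phi\,z_{x_i}\cdot z_{x_i},\qquad z_{x_i}=(e_i,Du_{x_i}),
\end{equation}
where $D^2\phi$ is the full Hessian and functions of $(x,p)$ are evaluated at $z(x)$. In particular,
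\begin{equation}\label{bern}
A\big(\tfrac12|P+Du|^2\big)\ge p\cdot D_xH+\frac{(H-c)^2}{n\nu}.
\end{equation}
\end{lem}

\begin{proof}
Locally $Ax_k=-H_{p_k}$, while differentiation of \eqref{visc} gives $Au_{x_k}=H_{x_k}$. Thus $Az=(-D_pH,D_xH)$, and \eqref{chain} is the chain rule. For $\phi=|p|^2/2$ the right-hand side of \eqref{chain} is $p\cdot D_xH+\nu|D^2u|^2$. Since $n|D^2u|^2\ge(\Delta u)^2=(H-c)^2/\nu^2$, we get \eqref{bern}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
\emph{Truncation.} Let $M=\max_x|H(x,P)|$. By \eqref{proper} there is $R>|P|$ such that $|H|>M+1$ outside
\[
K:=\T^n\times\{|p|\le R\}.
\]
Choose a smooth nondecreasing $f:\R\to\R$ such that $f'$ has compact support and $f(s)=s$ for $|s|\le2+\max_K|H|$. Then $G:=f(H)$ is bounded, $G=H$ on $K$, and $|G|>M+1$ outside $K$. By \eqref{proper}, $DG=f'(H)DH$ has compact support, so $B:=\sup|p\cdot D_xG|$ is finite. Let $\e$ be so small that $n\nu B\le1$.

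\emph{Existence.} On the functions of zero mean in $C^1(\T^n)$, consider the map
\[
v\longmapsto\frac1\nu\,\Delta^{-1}\Big(G(\cdot,P+Dv)-\int_{\T^n}G(y,P+Dv(y))\,dy\Big).
\]
By (ii) it is continuous and its range is bounded in $C^{1,\alpha}$. By (i) it has a fixed point $u$, which is smooth by repeated use of (ii). Thus $u$ solves \eqref{visc} with $G$ in place of $H$, for some constant $c$. Evaluating this equation at a maximum and at a minimum of $u$ gives $|c|\le M$.

Let $x_0$ maximize $|P+Du|$. At $x_0$, inequality \eqref{bern} for $G$ gives
\[
(G(z(x_0))-c)^2\le n\nu B\le1 .
\]
Hence $|G(z(x_0))|\le M+1$, which forces $z(x_0)\in K$. By the choice of $x_0$ the whole graph lies in $K$, where $G=H$. So $(u^\e,c^\e):=(u,c)$ solves \eqref{visc}.

\emph{Uniqueness and convergence.} These arguments are standard. The difference $w$ of two classical solutions, with constants $c_1$ and $c_2$, satisfies $-\nu\Delta w+b\cdot Dw=c_1-c_2$ with $b$ bounded. Evaluation at the extrema of $w$ gives $c_1=c_2$, and then $w$ is constant by (iii).

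Since $|c^\e|\le M$ and $|Du^\e|\le 2R$, by Arzel\`a--Ascoli and (iv) every limit point $c$ of $c^\e$ admits a $2R$-Lipschitz periodic viscosity solution $u$ of $H(x,P+Du)=c$. Let $v\in C(\T^n)$ be a viscosity solution with constant $c'$. At a maximum point of $u(x)-v(y)-|x-y|^2/(2\delta)$ on $\R^n\times\R^n$, the vector $q=(x-y)/\delta$ satisfies $|q|\le2R$, and
\[
c'-c\le H(y,P+q)-H(x,P+q)=O(\delta).
\]
Hence $c'\le c$. If $u$ and $v$ are exchanged, the bound on $q$ still holds and we get $c\le c'$. So the constant is unique, and $c^\e$ converges to it.
\end{proof}

\section{Measures on phase space}\label{sec:meas}

From now on $\e$ is small, and $z^\e$, $A^\e$ are given by \eqref{zA} with $u=u^\e$.

\begin{defn}\label{mue}
Let $\theta^\e$ be any probability measure on $\T^n$ such that
\begin{equation}\label{stat}
\int_{\T^n}A^\e\psi\,d\theta^\e=0\qquad\text{for all }\psi\in C^2(\T^n).
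\end{equation}
We denote by $\mu^\e$ its image under $z^\e$, so that $\int\phi\,d\mu^\e=\int\phi\circ z^\e\,d\theta^\e$.
\end{defn}

\begin{rem}\label{same}
The measures of \cite[Section 3]{CGT} are of this form. They are the images under $z^\e$ of limits of the time averaged laws of the diffusion $\mathbf x^\e$ with generator $A^\e$. Such limits satisfy \eqref{stat}, because by Dynkin's formula
\[
\frac1T\,E\int_0^TA^\e\psi(\mathbf x^\e(t))\,dt=\frac1T\,E\big[\psi(\mathbf x^\e(T))-\psi(\mathbf x^\e(0))\big]\longrightarrow0 .
\]
The diffusion is needed only for this comparison of definitions.
\end{rem}

\begin{prop}\label{theta}
There is a probability measure $\theta^\e$ satisfying \eqref{stat}.
\end{prop}

This will follow from the scalar case of the next lemma. Let $S^d$ be the space of symmetric $d\times d$ matrices. A symmetric matrix $(m_{kj})$ of finite signed Borel measures is \emph{nonnegative} if $\xi_k\xi_jm_{kj}\ge0$ for all $\xi\in\R^d$. The repeated indices $k,j$ are summed.

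\begin{lem}\label{pos}
Let $Y$ be a compact metric space and $V$ a real vector space. Let $Q:V\to C(Y;S^d)$ and $\ell:V\to\R$ be linear. Suppose that $Qv_0\equiv I$ for some $v_0\in V$, and that $\ell(v)\ge0$ whenever $Qv$ is positive definite at every point. Then there is a nonnegative symmetric matrix $(m_{kj})$ of finite Borel measures on $Y$ with
\[
\ell(v)=\int_Y(Qv)_{kj}\,dm_{kj}\qquad\text{for all }v\in V.
\]
\end{lem}

\begin{proof}
For $F\in C(Y;S^d)$ let $\lambda(F)=\max\{F(y)\xi\cdot\xi:\ y\in Y,\ |\xi|=1\}$. This functional is sublinear, and $a:=\ell(v_0)\ge0$. For $t>\lambda(Qv)$ the matrix $Q(tv_0-v)$ is everywhere positive definite, so
\[
\ell(v)\le a\,\lambda(Qv).
\]
Applied to $\pm v$, this shows that $\ell$ vanishes on $\ker Q$. By Hahn--Banach, $Qv\mapsto\ell(v)$ extends to a linear functional $\Lambda\le a\lambda$ on $C(Y;S^d)$. Since $-a\lambda(-F)\le\Lambda F\le a\lambda(F)$, the functional $\Lambda$ is bounded, and $\Lambda F\ge0$ when $F\ge0$. The Riesz representation theorem gives $\Lambda F=\int F_{kj}\,dm_{kj}$ with $m$ symmetric. Taking $F=g\,\xi\otimes\xi$ with $g\ge0$ shows that $m$ is nonnegative.
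\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
Apply the lemma with $d=1$, $Y=\T^n$, $V=\R\times C^2(\T^n)$, $Q(t,\psi)=t+A^\e\psi$, $\ell(t,\psi)=t$ and $v_0=(1,0)$. The hypothesis holds: if $t+A^\e\psi>0$ everywhere, evaluation at a maximum of $\psi$ gives $t>0$.
\end{proof}

\section{Mather measures and dissipation measures}\label{sec:main}

We can now prove the main result. By Lemma~\ref{implies} and Remark~\ref{same}, it contains \cite[Theorem 5.1]{CGT}.

\begin{thm}\label{main}
Let $H:\T^n\times\R^n\to\R$ be smooth and satisfy \eqref{proper}. Let $P\in\R^n$, and let $\mu^\e$ be as in Definition~\ref{mue}. Every sequence $\e\to0$ has a subsequence along which $\mu^\e\stackrel{*}{\rightharpoonup}\mu$. Every such limit $\mu$ is a Mather measure associated with $P$, and there is a nonnegative symmetric $n\times n$ matrix $(m_{kj})$ of finite Borel measures such that
\begin{equation}\label{diss}
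\int\{\phi,H\}\,d\mu+\int\phi_{p_kp_j}\,dm_{kj}=0\qquad\text{for all }\phi\in C^2(\T^n\times\R^n).
\end{equation}
Both $\mu$ and $m$ are supported in the compact set $K$ of Theorem~\ref{reg}.
\end{thm}

\begin{proof}
The $\mu^\e$ are probability measures on $K$. Hence convergent subsequences exist, and any limit $\mu$ is a probability measure on $K$.

\emph{The dissipation.} Suppose that $D^2_{pp}\phi$ is positive definite on $K$, so that $D^2_{pp}\phi\ge\delta I$ there for some $\delta>0$. On $K$, for every $q\in\R^n$ and each $i$,
\[
D^2\phi\,(e_i,q)\cdot(e_i,q)\ge\phi_{x_ix_i}+2D_p\phi_{x_i}\cdot q+\delta|q|^2
\ge\phi_{x_ix_i}-\frac{|D_p\phi_{x_i}|^2}{\delta}\ge-C_\phi ,
\]
with $C_\phi$ independent of $q$. Integrating \eqref{chain} against $\theta^\e$ therefore gives
\[
\int\{\phi,H\}\,d\mu^\e\le n\nu C_\phi,\qquad\text{and so}\qquad\int\{\phi,H\}\,d\mu\le0 .
\]
Thus Lemma~\ref{pos} applies with $d=n$, $Y=K$, $V=C^2(\T^n\times\R^n)$ and
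\[
Q\phi=D^2_{pp}\phi|_K,\qquad\ell(\phi)=-\int\{\phi,H\}\,d\mu,\qquad v_0=\tfrac12|p|^2 .
\]
It provides a matrix $m$, supported in $K$, that satisfies \eqref{diss}.

\emph{Conditions (a)--(c).} Integrating \eqref{bern} against $\theta^\e$, we find
\[
\int(H-c^\e)^2\,d\mu^\e\le n\nu\max_K|p\cdot D_xH| .
\]
Since $c^\e\to\Hb(P)$, it follows that $\int(H-\Hb(P))^2\,d\mu=0$, which is (a). Next, \eqref{stat} with $\psi=u^\e$, combined with \eqref{visc}, reads
\[
\int(p-P)\cdot D_pH\,d\mu^\e=\int(H-c^\e)\,d\mu^\e .
\]
The right-hand side tends to zero, which gives (b). Finally, \eqref{diss} with $\phi=\psi(x)$ is (c) for $\psi\in C^2(\T^n)$, and such functions are dense in $C^1(\T^n)$.
\end{proof}

\begin{rem}
Like \cite[Theorem 5.1]{CGT}, Theorem~\ref{main} asserts that $m$ exists and does not prescribe it. The proof in \cite{CGT} makes a particular choice, namely a weak limit of $\nu\,(Du^\e_{x_k}\cdot Du^\e_{x_j})\,\mu^\e$. We do not claim that Lemma~\ref{pos} selects the same matrix.
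\end{rem}

\section{Examples}

\subsection{Coercive Hamiltonians}

Theorem~\ref{main} applies to every smooth coercive Hamiltonian, with no condition on $D_xH$. One instance is $H(x,p)=p^2\big(3+\sin(e^{p^2}\cos2\pi x)\big)$, given in \cite{CGT} as a coercive Hamiltonian that violates \eqref{H3}.

\subsection{Uniformly quasiconvex Hamiltonians}

The invariance result of \cite[Section 9.7]{CGT} carries over, with the test function used there. Suppose that on $K$
\[
D^2_{pp}H\,\xi\cdot\xi>0\qquad\text{whenever }|\xi|=1\text{ and }D_pH\cdot\xi=0 .
\]
On the compact subset of $K\times\{|\xi|=1\}$ where $D^2_{pp}H\,\xi\cdot\xi\le0$, the quantity $|D_pH\cdot\xi|$ is bounded away from zero. So for $s$ large, $\phi=e^{sH}$ satisfies
\[
D^2_{pp}\phi=se^{sH}\big(s\,D_pH\otimes D_pH+D^2_{pp}H\big)\ge\delta I\quad\text{on }K
\]
for some $\delta>0$. As $\{\phi,H\}=0$, identity \eqref{diss} gives $0\ge\delta\operatorname{trace}m(K)$. Hence $m=0$, and $\mu$ is invariant.

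\end{document}
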